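\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\rate}{\operatorname{rate}}
\newcommand{\Pblock}{P_{\mathrm{block}}}
\newcommand{\Pbit}{P_{\mathrm{bit}}}

\begin{document}
\title[BCH and Reed--Muller codes on erasure channels with memory]{BCH and Reed--Muller codes achieve capacity\\ on erasure channels with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that extended BCH codes and Reed--Muller codes achieve capacity, with vanishing block error, on every erasure channel that satisfies an approximate Efron--Stein inequality. The coordinates may be sent in any order, the dependencies may have any geometry, and no interleaving or scrambling is used. At length $n$, BCH codes tolerate memory $n^{o(1)}$. Reed--Muller codes tolerate memory $2^{o(\sqrt{\log n})}$, which we show to be sharp. As applications, we obtain decoding up to capacity on hidden Markov erasure channels, finitary random fields, high dimensional expanders and high temperature Ising models, and efficient decoding of low degree Reed--Muller codes from correlated errors. Our proof derives a sharp threshold from the multiplicative structure of the code, and needs no symmetry of the channel.
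\end{abstract}

\maketitle

\section{Introduction}

Reed--Muller codes and Bose--Chaudhuri--Hocquenghem (BCH) codes are among the oldest families of error correcting codes \cite{MS}. At constant rate their relative distance tends to zero, so they cannot correct every pattern of linearly many erasures. Nevertheless, Kudekar, Kumar, Mondelli, Pfister, \c{S}a\c{s}o\u{g}lu and Urbanke \cite{KKMPSU} proved that both families achieve capacity when the erasures are independent. For Reed--Muller codes, this was later extended to all binary memoryless symmetric channels \cite{RP,AS}.

In this work, we consider erasures that are not independent. On communication links, losses come in bursts, as in the Gilbert--Elliott model \cite{Gilbert,Elliott}. On storage media, they form spatial clusters. We model an erasure channel by the random set $S$ of coordinates that are received, which is independent of the transmitted word. If each coordinate is received with probability $p$, then no rate above $p$ is achievable, whatever the dependencies are.

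The proof in \cite{KKMPSU} rests on symmetry. The event that one bit can be recovered from the others is invariant under a transitive group that also preserves the channel, so it has a sharp threshold \cite{FK}. Memory destroys this argument, since a channel with memory need not be preserved by any automorphism of the code.

Recently, Pfister, Kashyap, Chamberland and Reeves \cite{PKCR} treated Reed--Muller codes on finite-state channels. They restore the symmetry by scrambling the codeword at random, and they use the way the code sits in its natural coordinate order. They obtain vanishing bit error, and ask whether the scrambling can be removed and whether the block error vanishes. To our knowledge, no capacity theorem was known for BCH codes on channels with memory, or for either family when the dependencies are unrelated to the structure of the code. This leads to the following question.

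\medskip
\begin{quote}
\begin{center}
\emph{Do BCH and Reed--Muller codes achieve capacity when the erasures are correlated?}
\end{center}
\end{quote}
\medskip

\subsection{Main results}

We show that they do, and that only the marginals of the channel matter as long as its memory is not too long. We measure memory by how well the channel satisfies the Efron--Stein inequality.

\begin{defn}\label{def:memory}
A random subset $S$ of a finite set $\Omega$ has \emph{memory at most $M$} if the following holds for some $K,b\ge1$ with $Kb\le M$. There are weights $w_B\ge0$, indexed by the sets $B\subseteq\Omega$ of size at most $b$, such that $\sum_{B\ni i}w_B\le1$ for each $i$, and every $f\colon2^\Omega\to\mathbb R$ satisfies
\begin{equation}\label{eq:ES}
\Var f(S)\le K\sum_Bw_B\,\E\big(f(S)-f(S\setminus B)\big)^2 .
\end{equation}
\end{defn}

Independent erasures have memory $1$. Erasing disjoint blocks of size $b$ independently gives memory at most $b$, and every channel has memory at most $|\Omega|$. The definition is invariant under permutations of $\Omega$, so all our results hold for every ordering of the coordinates.

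We write $\Pblock$ for the probability that the received symbols do not determine the codeword, and $\Pbit$ for the expected fraction of coordinates that they do not determine. Throughout, BCH codes are binary, primitive, narrow-sense and extended by a parity bit.

\begin{thm}\label{thm:bch}
For each $\epsilon>0$ there exists $m_0$, such that the following holds for $m\ge m_0$. Let $C$ be a BCH code of length $n=2^m$ and rate $R$. Suppose that $S$ has memory at most $n^{\epsilon/4}$ and that $\Pr[i\in S]\ge R+\epsilon$ for each $i$. Then
\[
\Pblock\le\exp\big(-n^{\epsilon/20}\big).
\]
\end{thm}

\begin{thm}\label{thm:rm}
For each $\epsilon>0$ there exists $m_0$, such that the following holds for $m\ge m_0$. Let $C=\RM(r,m)$ have rate $R$. Suppose that $S$ has memory at most $2^{\epsilon\sqrt m/4}$ and that $\Pr[i\in S]\ge R+\epsilon$ for each $i$. Then
\[
\Pblock\le\exp\big(-2^{\epsilon\sqrt m/20}\big).
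\]
\end{thm}

The shorter memory in Theorem \ref{thm:rm} is unavoidable. Let $\Phi$ be the standard normal distribution function.

\begin{thm}\label{thm:sharp}
Let $R\in(0,1)$, $c>0$ and $0<\epsilon<\Phi(\Phi^{-1}(R)+c)-R$. For every sequence of codes $\RM(r_m,m)$ whose rates tend to $R$, there are channels of memory at most $2^{c\sqrt m}$, with $\Pr[i\in S]=R+\epsilon$ for each $i$, on which $\Pblock\to1$.
\end{thm}

Thus Reed--Muller codes achieve capacity on all erasure channels of memory at most $M$ if and only if $\log M=o(\sqrt{\log n})$, while BCH codes do so for every $M=n^{o(1)}$.

Both families are \emph{affine-invariant}: their coordinates can be indexed by $\F_{2^m}$ so that the code is preserved by the maps $x\mapsto ax+b$, $a\neq0$. For the whole of this class we obtain vanishing bit error.

\begin{thm}\label{thm:affine}
Fix $\epsilon>0$, and let $C_m$ be binary affine-invariant codes of length $2^m$ and rate $R_m$. On channels of memory $o(\sqrt m/\log m)$ with $\Pr[i\in S]\ge R_m+\epsilon$ for each $i$, we have $\Pbit\to0$.
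\end{thm}

Theorems \ref{thm:bch}, \ref{thm:rm} and \ref{thm:affine} follow from a statement about arbitrary linear codes and arbitrary marginals, Theorem \ref{thm:general}.

\subsection{Applications}

We now list some consequences. Their proofs are in Section \ref{sec:applications}.

\subsubsection{Burst erasures and random fields}
Let $(X_t)$ be an irreducible aperiodic Markov chain on a finite state space, and erase the $t$-th symbol with a probability that depends on $X_t$. We call this a \emph{hidden Markov erasure channel}. More generally, a random set $Z\subseteq\Z^d$ is \emph{finitary} if it is a translation equivariant function of i.i.d.\ variables $(\omega_v)_{v\in\Z^d}$, and almost surely the variables in some finite ball determine whether $0\in Z$.

\begin{cor}\label{cor:finitary}
Let the received sites form a finitary set $Z\subseteq\Z^d$, and let $p=\Pr[0\in Z]$. Take BCH or Reed--Muller codes of growing length whose rates tend to $R<p$, and place their coordinates at arbitrary distinct sites. Then $\Pblock\to0$. The same holds on every hidden Markov erasure channel, where $p$ is the stationary probability of receiving a symbol.
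\end{cor}

\subsubsection{High dimensional expanders, matroids and Ising models}
Definition \ref{def:memory} does not require the dependencies to be local.

\begin{cor}\label{cor:hdx}
The following random sets $S$ have bounded memory, so Theorems \ref{thm:bch}, \ref{thm:rm} and \ref{thm:affine} apply to them under the stated condition on the marginals.
\begin{enumerate}
\item A random top face of a weighted pure simplicial complex on $\Omega$, where the top faces have size $k$ and the $1$-skeleton of every link has second eigenvalue at most $1/(2k)$. The memory is at most $2$.
\item A uniformly random basis of any matroid on $\Omega$. The memory is $1$.
\item The set $\{i:\sigma_i=1\}$, where $\sigma\in\{\pm1\}^\Omega$ has law proportional to $\exp(\frac12\langle\sigma,J\sigma\rangle+\langle h,\sigma\rangle)$ and $J$ is positive semidefinite with $\|J\|<1$. The memory is at most $1/(1-\|J\|)$.
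\end{enumerate}
\end{cor}

\subsubsection{Efficient decoding from correlated errors}
Saptharishi, Shpilka and Volk \cite{SSV} decode Reed--Muller codes of degree $o(\sqrt m)$ in polynomial time from independent errors of any rate below $1/2$. We remove the independence assumption.

\begin{cor}\label{cor:errors}
Fix $\epsilon>0$ and let $r=o(\sqrt m)$. Suppose that each bit is flipped with probability at most $1/2-\epsilon$, and that the set of unflipped positions has memory at most $2^{\epsilon\sqrt m/8}$. Then $\RM(r,m)$ can be decoded in time polynomial in $2^m$, with failure probability $o(1)$.
\end{cor}

\subsection{Techniques}

Three parts of the memoryless proof break down in our setting.
\begin{itemize}
\item The channel has no symmetry, so there is no reason for all the influences of the decoding event to be small.
\item The channel does not come with a parameter along which one could look for a threshold.
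\item Different coordinates may behave differently. An averaged statement, such as the area theorem, then says nothing about a small set of bad coordinates, and one bad coordinate is enough for a block error.
\end{itemize}
We address them as follows.
\begin{itemize}
\item We multiply the code by polynomials of degree at most $\ell$ in an injective function of the coordinates. This gives a long chain of codes $C_0\subseteq C_1\subseteq\cdots$ of nearly the same rate. Raising $\ell$ by one cancels the effect of receiving any one extra symbol. The decoding event is thereby replaced with a Lipschitz function of $S$ that has a large range.
\item We thin $S$ using the blocks in Definition \ref{def:memory}. The derivative along the thinning is then controlled by the same differences that appear in \eqref{eq:ES}, and this forces a sharp threshold for Lipschitz functions.
\item We show that the set of undetermined coordinates shrinks by a constant \emph{factor} each time we step down the chain. Iterating brings its expected size far below $1$.
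\end{itemize}
Section \ref{sec:overview} gives a more detailed overview.

\subsection{Related work}

The closest works are \cite{KKMPSU} and \cite{PKCR}, discussed above. Corollary \ref{cor:finitary} answers both questions of \cite{PKCR} for hidden Markov erasure channels. Their theorem also covers channels that make errors, which our capacity theorems do not. A general passage from bit error to block error for independent erasures is given in \cite{PSZ}. Polar codes that are designed for the channel achieve capacity in the presence of memory \cite{ST}. One can also compare a finitely dependent channel with a memoryless one by stochastic domination \cite{LSS}, but this loses a constant in the erasure probability.

We borrow several ideas. Combining a Margulis--Russo formula with an isoperimetric or functional inequality is a standard route to sharp thresholds; see \cite{TZ} for codes and \cite{Rossignol} for symmetric properties. Applying a Poincar\'e inequality to the exponential of a Lipschitz function is classical \cite{AiS}. Nested codes of nearly equal rate are central in \cite{RP,AS}. Spending one extra degree to separate two points appears in \cite{ASW,SSV}. Inequality \eqref{eq:ES} is a one-sided variance form of block factorisation \cite{CP}.

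Some questions remain open. We do not treat all doubly transitive codes, and in particular not quadratic residue codes. We do not know the best exponent of the memory in Theorem \ref{thm:bch}, or whether Theorem \ref{thm:affine} has a block error version. The restriction to erasures cannot simply be dropped. Indeed, pair up the coordinates and flip both bits of each pair together with probability $1/2$. This channel has capacity $1/2$, yet any linear code containing the all-one word fails on it with probability at least $1/2$.

\subsection{Organisation}

Section \ref{sec:prelim} recalls some standard facts. Section \ref{sec:channels} gives criteria for bounded memory and introduces the thinning. Section \ref{sec:filtration} introduces the chain of codes. After an overview in Section \ref{sec:overview}, we prove the sharp threshold in Section \ref{sec:threshold} and the main theorems in Section \ref{sec:proofs}. Section \ref{sec:applications} derives the applications.

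\section{Recalling erasure decoding and the Efron--Stein inequality}\label{sec:prelim}

\subsection{Notation}
We write $n=|\Omega|$, and $\log$ is to base $2$. A code is a linear subspace $C\subseteq\F^\Omega$, and $\rate(C)=\dim C/n$. For $U\subseteq\Omega$, we write $C[U]$ for the space of codewords supported in $U$. We use the convention $0^0=1$.

\subsection{Erasure decoding}
The symbols in $S$ determine the codeword if and only if no nonzero codeword vanishes on $S$. They determine coordinate $i$ if and only if every codeword that vanishes on $S$ also vanishes at $i$. In particular, $\Pblock$ and $\Pbit$ can only decrease when $S$ is enlarged.

A code is \emph{transitive} if it is preserved by a transitive group of permutations of $\Omega$. The following lemma is well known.

\begin{lem}\label{lem:transitive}
If $C$ is transitive of rate $\rho$, then $\dim C[U]\le\rho|U|$ for every $U\subseteq\Omega$.
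\end{lem}
\begin{proof}
Let $I$ be an information set, so that $|I|=\rho n$ and the restriction $C\to\F^I$ is bijective. Each image $gI$ under the group is also an information set. Hence $C[U]$ embeds in $\F^{U\cap gI}$. The average of $|U\cap gI|$ over $g$ is $\rho|U|$.
\end{proof}

\subsection{The Efron--Stein inequality}
If $F$ is a bounded function of finitely many independent variables $(\omega_u)$, and $\omega_{-u}$ denotes all of them except $\omega_u$, then \cite{ES,Steele}
\begin{equation}\label{eq:classical}
\Var F\le\sum_u\E\Var(F\mid\omega_{-u}).
\end{equation}
We also use the fact that for any random variables $F$ and $W$, and any function $F'$ of $W$,
\begin{equation}\label{eq:proj}
\E\Var(F\mid W)\le\E(F-F')^2 .
\end{equation}

\section{Channels of bounded memory and their thinnings}\label{sec:channels}

In this section, we first give two ways of verifying Definition \ref{def:memory}. We then embed each channel in a decreasing family of channels.

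\subsection{Criteria for bounded memory}

\begin{lem}\label{lem:local}
Let $S$ be a function of independent variables $(\omega_u)$. Suppose that each event $\{i\in S\}$ depends on at most $a\ge1$ of the variables, and that each variable affects at most $b\ge1$ of these events. Then $S$ has memory at most $ab$.
\end{lem}
\begin{proof}
Let $B_u$ be the set of coordinates affected by $\omega_u$. Then $f(S\setminus B_u)$ is a function of $\omega_{-u}$. By \eqref{eq:classical} and \eqref{eq:proj},
\[
\Var f(S)\le\sum_u\E\big(f(S)-f(S\setminus B_u)\big)^2 .
\]
Take $K=a$ and $w_B=|\{u:B_u=B\}|/a$ for nonempty $B$.
\end{proof}

For a random $k$-set, the \emph{down-up walk} deletes a uniformly random element and then resamples the set conditionally on what remains.

\begin{lem}\label{lem:gap}
Let $K\ge1$. Each of the following implies that $S$ has memory at most $K$.
\begin{enumerate}
\item Every $f$ satisfies $\Var f(S)\le K\sum_i\E\Var(f(S)\mid S\setminus\{i\})$.
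\item The set $S$ always has size $k$, and its down-up walk has spectral gap at least $1/(Kk)$.
\end{enumerate}
\end{lem}
\begin{proof}
We give weight $1$ to each singleton. Part (1) follows from \eqref{eq:proj}. For part (2), let $T$ be $S$ with a uniformly random element deleted. The Dirichlet form of the walk is $\E\Var(f(S)\mid T)$. By \eqref{eq:proj} it is at most
\[
\E\big(f(S)-f(T)\big)^2=\frac1k\sum_i\E\big(f(S)-f(S\setminus\{i\})\big)^2 .\qedhere
\]
\end{proof}

\subsection{Thinning}
Let $S$ have memory at most $M$, with $K$, $b$ and $(w_B)$ as in Definition \ref{def:memory}. Give each block $B$ a Poisson clock of rate $w_B$, independently of the other clocks and of $S$. For $s\in[0,1]$, let $S_s$ be obtained from $S$ by deleting every block whose clock has rung by time $s$. Thus $S_0=S$, and $S_s$ decreases with $s$. Since $\sum_{B\ni i}w_B\le1$, we have
\begin{equation}\label{eq:marginal}
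\Pr[i\in S_s]\ge\Pr[i\in S]-s .
\end{equation}
The process $(S_s)$ is a Markov chain that jumps from $T$ to $T\setminus B$ at rate $w_B$. This gives the Margulis--Russo formula
\begin{equation}\label{eq:russo}
\frac{d}{ds}\E f(S_s)=\sum_Bw_B\,\E\big[f(S_s\setminus B)-f(S_s)\big].
\end{equation}
The thinned sets inherit the inequality \eqref{eq:ES}.

\begin{lem}\label{lem:poincare}
For every $s\in[0,1]$ and every $f\colon2^\Omega\to\mathbb R$,
\[
\Var f(S_s)\le2K\sum_Bw_B\,\E\big(f(S_s)-f(S_s\setminus B)\big)^2 .
\]
\end{lem}
\begin{proof}
Write $\mathcal E$ for the sum on the right hand side. Let $\xi_B$ indicate that the clock of $B$ has rung by time $s$. These bits are independent, and $\pi_B:=\Pr[\xi_B=1]\le w_B$. Setting $H(\xi)=\E[f(S_s)\mid\xi]$, we have
\[
\Var f(S_s)=\E\Var(f(S_s)\mid\xi)+\Var H(\xi).
\]
Given $\xi$, let $V$ be the union of the deleted blocks. Applying \eqref{eq:ES} to the function $T\mapsto f(T\setminus V)$ shows that the first term is at most $K\mathcal E$.

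For the second term, let $\xi^B$ be $\xi$ with $\xi_B$ set to $1$. As $\xi_B$ takes only two values,
\[
\E\Var(H(\xi)\mid\xi_{-B})=\pi_B\,\E\big(H(\xi)-H(\xi^B)\big)^2 .
\]
We have $H(\xi^B)=\E[f(S_s\setminus B)\mid\xi]$. So \eqref{eq:classical} and Jensen's inequality give $\Var H(\xi)\le\mathcal E\le K\mathcal E$.
\end{proof}

\section{The multiplication filtration of a code}\label{sec:filtration}

In this section there is no randomness. Fix a code $C\subseteq\F^\Omega$ and an injective function $\varphi\colon\Omega\to\F$. Products of functions are taken pointwise.

\begin{defn}\label{def:filtration}
For $\ell\ge0$ and $T\subseteq\Omega$, we set
\begin{align*}
C_\ell&=\operatorname{span}\{\varphi^jc:c\in C,\ 0\le j\le\ell\},\\
N_\ell(T)&=\{i\in\Omega:\text{some }c\in C_\ell\text{ vanishes on }T\setminus\{i\}\text{ and has }c(i)\ne0\}.
\end{align*}
\end{defn}

Thus $N_\ell(T)$ consists of the coordinates of $C_\ell$ that cannot be recovered from the \emph{other} symbols in $T$. It grows when $\ell$ grows and when $T$ shrinks. If a codeword of $C$ vanishes on $S$, then its support lies in $N_0(S)$. Hence
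\begin{equation}\label{eq:errors}
\Pblock\le\E|N_0(S)|,\qquad\Pbit\le\tfrac1n\E|N_0(S)| .
\end{equation}

Our first lemma says that one degree is worth one symbol.

\begin{lem}\label{lem:lipschitz}
For every $\ell$, $T$ and $x\in\Omega$, we have $N_\ell(T\setminus\{x\})\subseteq N_{\ell+1}(T)$.
\end{lem}
\begin{proof}
Let $c$ witness that $i\in N_\ell(T\setminus\{x\})$. If $i=x$, then $c$ also witnesses that $i\in N_\ell(T)$. Otherwise, the word $(\varphi-\varphi(x))c$ lies in $C_{\ell+1}$ and vanishes on $T\setminus\{i\}$. It is nonzero at $i$ because $\varphi$ is injective.
\end{proof}

Our second lemma takes the place of the area theorem.

\begin{lem}\label{lem:count}
For every $\ell$ and $T$, we have $|N_\ell(T)\cap T|\le\dim C_\ell[N_{\ell+1}(T)]$.
\end{lem}
\begin{proof}
For each $i\in N_\ell(T)\cap T$ choose a witness $c_i\in C_\ell$. The restriction of $c_i$ to $T$ has support $\{i\}$, so these words are linearly independent. Now $c_i$ vanishes on $T\setminus\{i\}$, so its whole support lies in $N_\ell(T\setminus\{i\})$. By Lemma \ref{lem:lipschitz}, this set is contained in $N_{\ell+1}(T)$.
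\end{proof}

\section{Proof overview}\label{sec:overview}

Suppose that $C_D$ is transitive of rate $\rho$, where $D$ is much larger than the memory. Suppose also that each coordinate is received with probability $p>\rho$. Lemmas \ref{lem:transitive} and \ref{lem:count} give
\[
|N_\ell(S)\cap S|\le\rho\,|N_{\ell+1}(S)|\qquad(\ell<D).
\]
If $N_\ell(S)$ were a fixed set, then the left hand side would have expectation $p|N_\ell(S)|$. So $|N_\ell(S)|$ would drop by a factor $\rho/p$ with each step down the filtration, and it would vanish after $O(\log n)$ steps.

The difficulty is that $N_\ell(S)$ is random, and may be correlated with $S$ so as to avoid it. We resolve this by a dichotomy for each coordinate $i$. If $i$ lies in $N_\ell$ with probability close to $1$, then the correlation is harmless. If not, we show that after going down $t$ levels and undoing a little of the thinning, $i$ is undetermined only with tiny probability. To do so, we count the levels in a window of length $t$ at which $i$ is undetermined. By Lemma \ref{lem:lipschitz}, this count is a Lipschitz function of the received set, and such functions have a sharp threshold.

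\section{A sharp threshold for Lipschitz functions}\label{sec:threshold}

\begin{lem}\label{lem:threshold}
Let $S$ have memory at most $M$, let $t\ge1$, and let $Y\colon2^\Omega\to\{0,\ldots,t\}$ satisfy
\[
Y(T)\le Y(T\setminus\{x\})\le Y(T)+1\qquad\text{for all }T\text{ and }x .
\]
Let $0\le s_0<s_1\le1$ and $\gamma=s_1-s_0$. If $\Pr[Y(S_{s_1})=0]\ge\eta>0$, then
\[
\Pr[Y(S_{s_0})=t]\le4\exp\Big(-\sqrt{\eta\gamma t/(2M)}\Big).
\]
\end{lem}
\begin{proof}
Set $\lambda=\sqrt{\eta\gamma/(8Mt)}$, $g=e^{\lambda Y}$ and $G(s)=\E\,g(S_s)^2$. The function $G$ is nondecreasing and is at most $e^{2\lambda t}$. We show that it grows so quickly that $G(s_0)<4$.

\subsection*{Bounding the derivative by the variance}
Let $|B|\le b$, and write $u=g(T\setminus B)$ and $v=g(T)$. Then $1\le u/v\le e^{\lambda b}$, so
\[
0\le\frac{u-v}{u+v}\le\tanh\frac{\lambda b}2\le\frac{\lambda b}2 .
\]
Hence $u^2-v^2\ge\frac2{\lambda b}(u-v)^2$. By \eqref{eq:russo} and Lemma \ref{lem:poincare},
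\begin{equation}\label{eq:derivative}
G'(s)\ge\frac2{\lambda b}\sum_Bw_B\,\E\big(g(S_s\setminus B)-g(S_s)\big)^2\ge\frac{\Var g(S_s)}{\lambda M}.
\end{equation}

\subsection*{Bounding the variance from below}
For $s\le s_1$, the variable $W=g(S_s)-1$ vanishes with probability at least $\eta$. By Cauchy--Schwarz, $(\E W)^2\le(1-\eta)\E W^2$. Together with the triangle inequality in $L^2$, this gives
\[
\Var g(S_s)\ge\eta\,\E W^2\ge\eta\big(\sqrt{G(s)}-1\big)^2 .
\]
When $G(s)\ge4$, the right hand side is at least $\eta G(s)/4$.

\subsection*{Combining the two bounds}
Suppose that $G(s_0)\ge4$. Then $G\ge4$ on $[s_0,s_1]$, and \eqref{eq:derivative} gives $(\ln G)'\ge\eta/(4\lambda M)$ there. Therefore
\[
G(s_1)\ge4\exp\Big(\frac{\eta\gamma}{4\lambda M}\Big)=4e^{2\lambda t},
\]
which is a contradiction. So $G(s_0)<4$, and Markov's inequality gives $\Pr[Y(S_{s_0})=t]\le4e^{-2\lambda t}$. This is the stated bound.
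\end{proof}

\section{Proving the decoding theorems}\label{sec:proofs}

\subsection{Decoding under a Hall-type condition}

\begin{thm}\label{thm:general}
Let $C\subseteq\F^\Omega$ be a code, let $\varphi\colon\Omega\to\F$ be injective, let $D\ge1$ be an integer, and let $0<\epsilon\le1$. Let $S$ have memory at most $M$, and write $p_i=\Pr[i\in S]$. Suppose that
\begin{equation}\label{eq:hall}
\dim C_D[U]\le\sum_{i\in U}(p_i-\epsilon)\qquad\text{for every }U\subseteq\Omega .
\end{equation}
Then
\[
\E|N_0(S)|\le\frac{18n}{\epsilon^2}\exp\Big(-\frac\epsilon{12}\Big(\frac DM\Big)^{1/4}\Big).
\]
\end{thm}

A condition of this kind is necessary on every channel. Indeed, decoding requires $|S\cap U|\ge\dim C[U]$. So if some nonempty $U$ has $\dim C[U]\ge\sum_{i\in U}(p_i+\epsilon)$, then Markov's inequality gives $\Pblock\ge\epsilon/2$.

\begin{proof}
Write $Q=D/M$. If $Q<16$, then the bound exceeds $n$, so we assume that $Q\ge16$. Set
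\[
L=\lceil Q^{1/4}\rceil,\qquad t=\lfloor D/L\rfloor,\qquad\eta=\frac\epsilon4,\qquad\gamma=\frac\epsilon{4L}.
\]
Then $L\le\frac32Q^{1/4}\le D$, so $t\ge D/(2L)$ and $t/(LM)\ge Q/(2L^2)\ge\frac29Q^{1/2}$. The bound in Lemma \ref{lem:threshold} is therefore
\[
4\exp\Big(-\epsilon\sqrt{t/(32LM)}\Big)\le4\exp\big(-\epsilon Q^{1/4}/12\big)=:\theta .
\]
Let $v_i=p_i-\epsilon/2$. Applying \eqref{eq:hall} to singletons gives $\epsilon/2\le v_i\le1$. For $0\le j\le L$, define
\[
a_j=\sum_iv_i\Pr\big[i\in N_{jt}(S_{j\gamma})\big].
\]
We claim that for $0\le j<L$,
\begin{equation}\label{eq:recursion}
a_j\le(1-\epsilon/2)\,a_{j+1}+\theta n .
\end{equation}
Fix $j$, and write $\ell=(j+1)t-1$ and $s=(j+1)\gamma$. Note that $\ell<D$ and $s\le\epsilon/4$. Let
\[
H=\{i:\Pr[i\in N_\ell(S_s)]>1-\eta\}.
\]

\subsection*{The contribution from outside $H$}
Let $i\notin H$, and define
\[
Y(T)=\big|\{k:jt\le k\le\ell,\ i\in N_k(T)\}\big| .
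\]
Deleting a point from $T$ cannot decrease $Y$. By Lemma \ref{lem:lipschitz}, if a level $k<\ell$ is counted in $Y(T\setminus\{x\})$, then $k+1$ is counted in $Y(T)$. Hence $Y(T\setminus\{x\})\le Y(T)+1$.

Since the sets $N_k(T)$ are nested, $Y(T)=0$ exactly when $i\notin N_\ell(T)$, and $Y(T)=t$ exactly when $i\in N_{jt}(T)$. As $i\notin H$, we have $\Pr[Y(S_s)=0]\ge\eta$. Lemma \ref{lem:threshold} now gives $\Pr[i\in N_{jt}(S_{j\gamma})]\le\theta$. So the coordinates outside $H$ contribute at most $\theta n$ to $a_j$.

\subsection*{The contribution from $H$}
For $i\in H$, \eqref{eq:marginal} gives
\[
\Pr[i\in N_\ell(S_s)\cap S_s]\ge p_i-s-\eta\ge v_i .
\]
We sum over $H$, and apply Lemma \ref{lem:count}, the inclusion $C_\ell\subseteq C_D$ and \eqref{eq:hall}. This yields
\[
\sum_{i\in H}v_i\le\E|N_\ell(S_s)\cap S_s|\le\E\dim C_D[N_{\ell+1}(S_s)]\le\sum_i(p_i-\epsilon)\Pr[i\in N_{\ell+1}(S_s)].
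\]
As $v_i\le1$, we have $p_i-\epsilon=v_i-\epsilon/2\le(1-\epsilon/2)v_i$. So the right hand side is at most $(1-\epsilon/2)a_{j+1}$. This proves \eqref{eq:recursion}.

\subsection*{Iterating}
Since $a_L\le n$ and $L\ge Q^{1/4}$, we obtain
\[
a_0\le e^{-\epsilon L/2}n+\frac{2\theta n}\epsilon\le\frac{9n}\epsilon\exp\big(-\epsilon Q^{1/4}/12\big).
\]
Finally, $\E|N_0(S)|\le2a_0/\epsilon$.
\end{proof}

\subsection{Translation invariant binary codes}
From now on, $n=2^m$, $\Omega=\F=\F_n$ and $\varphi(x)=x$. For a binary code $C$, we apply Definition \ref{def:filtration} to its $\F_n$-span $C_0$. This span contains $C$ and has the same dimension, so \eqref{eq:errors} still holds for $C$.

\begin{cor}\label{cor:invariant}
Let $C\subseteq\F_2^{\F_n}$ be invariant under translations and have rate $R$. Suppose that $\rate(C_D)\le R+\epsilon/2$, that $S$ has memory at most $M$, and that $\Pr[i\in S]\ge R+\epsilon$ for each $i$. Then
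\[
\max\Big(\frac{\Pblock}n,\ \Pbit\Big)\le\frac{72}{\epsilon^2}\exp\Big(-\frac\epsilon{24}\Big(\frac DM\Big)^{1/4}\Big).
\]
\end{cor}
\begin{proof}
The polynomials of degree at most $D$ form a translation invariant space, so $C_D$ is transitive. By Lemma \ref{lem:transitive}, condition \eqref{eq:hall} holds with $\epsilon/2$ in place of $\epsilon$. Now apply Theorem \ref{thm:general} and \eqref{eq:errors}.
\end{proof}

It remains to bound $\rate(C_D)$ for each family. We write $h=\lceil\log m\rceil$.

\subsection{BCH codes}
For $1\le\delta\le n-1$, the BCH code is
\[
C=\Big\{c\in\F_2^{\F_n}:\sum_xc(x)x^j=0\text{ for }0\le j<\delta\Big\}.
\]
It is translation invariant, since $(x-a)^j$ has degree $j$. Identify $e\in\{0,\ldots,n-1\}$ with its $m$ binary digits, and let $\sigma_s(e)$, for $s\in\Z_m$, be its cyclic rotations. Let
\[
\Delta=\{e:\sigma_s(e)<\delta\text{ for some }s\}.
\]
It is standard \cite{MS} that $C_0$ is cut out by the checks $\sum_xc(x)x^e=0$ for $e\in\Delta$. These checks are linearly independent, so $R=1-|\Delta|/n$.

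\begin{lem}\label{lem:bch}
If $k\ge0$, $k+3h\le m$ and $D=2^k$, then $\rate(C_D)\le R+(k+3h+2)/m$.
\end{lem}
\begin{proof}
Let $\Delta^*$ be the set of $e$ such that $e,e+1,\ldots,e+D$ all lie in $\Delta$. For $e\in\Delta^*$, $c\in C_0$ and $j\le D$, we have $\sum_x(x^jc(x))x^e=0$. Hence $\rate(C_D)\le1-|\Delta^*|/n$. We bound $|\Delta^*|$ from below in three steps.

First, we round $\delta$ down to a multiple $\delta'$ of $2^{m-2h}$. Let $\Delta_s=\{e:\sigma_s(e)<\delta'\}$, and for $I\subseteq\Z_m$ let $\Delta_I=\bigcup_{s\in I}\Delta_s\subseteq\Delta$. Then
\[
|\Delta_{\Z_m}|\ge|\Delta|-m2^{m-2h}\ge|\Delta|-n/m .
\]

Second, membership in $\Delta_s$ depends only on a window of $2h$ cyclically consecutive digits of $e$. Let $I$ be the set of $s$ whose window avoids the lowest $k+h$ digits. Then $|I|\ge m-k-3h$. By rotation, $|\Delta_{I+a}|=|\Delta_I|$ for every $a\in\Z_m$. Each element of $\Delta_{\Z_m}$ lies in $\Delta_{I+a}$ for at least $|I|$ values of $a$. Therefore
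\[
|\Delta_I|\ge\frac{|I|}m|\Delta_{\Z_m}|\ge|\Delta_{\Z_m}|-\frac{(k+3h)n}m .
\]

Third, membership in $\Delta_I$ does not depend on the lowest $k+h$ digits. So $\Delta_I$ is a disjoint union of intervals of length $2^{k+h}$. All but the last $D$ elements of each interval lie in $\Delta^*$, and so $|\Delta^*|\ge|\Delta_I|-n/m$. The lemma follows by adding the three losses.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bch}]
Take $k=\lfloor\epsilon m/2\rfloor-3h-2$, which is nonnegative for large $m$, and let $D=2^k$. By Lemma \ref{lem:bch}, $\rate(C_D)\le R+\epsilon/2$. As $2^h<2m$, we have $D\ge n^{\epsilon/2}/(64m^3)$. With $M=n^{\epsilon/4}$, Corollary \ref{cor:invariant} gives
\[
\Pblock\le\frac{72n}{\epsilon^2}\exp\Big(-\frac\epsilon{24}\cdot\frac{n^{\epsilon/16}}{(64m^3)^{1/4}}\Big).
\]
This is at most $\exp(-n^{\epsilon/20})$ for large $m$.
\end{proof}

\subsection{Reed--Muller codes}
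The code $\RM(r,m)$ consists of the polynomial functions of degree at most $r$ on $\F_2^m$, which we identify linearly with $\F_n$. It is translation invariant and has dimension $\sum_{j\le r}\binom mj$.

\begin{proof}[Proof of Theorem \ref{thm:rm}]
Take $k=\lfloor\epsilon\sqrt m/2\rfloor$, which is positive for large $m$, and let $D=2^k$. Each $j\le D$ has at most $k$ nonzero binary digits. So $x^j$ is a product of at most $k$ of the maps $x\mapsto x^{2^s}$. These maps are $\F_2$-linear, so each is an $\F_n$-linear combination of the $m$ coordinate functions. Hence $C_D$ lies in the $\F_n$-span of $\RM(r+k,m)$.

Since $\binom mj\le n/\sqrt m$ for all $j$, we get $\rate(C_D)\le R+k/\sqrt m\le R+\epsilon/2$. With $M=2^{\epsilon\sqrt m/4}$, we have $(D/M)^{1/4}\ge\frac12\cdot2^{\epsilon\sqrt m/16}$. For large $m$, the theorem now follows from Corollary \ref{cor:invariant}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
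Let $k=\lfloor c\sqrt m\rfloor$. Partition $\F_2^m$ into $2^{m-k}$ subcubes according to the first $m-k$ variables, and receive each subcube independently with probability $R+\epsilon$. By Lemma \ref{lem:local}, the memory is at most $2^k$.

By the central limit theorem, $(2r_m-m)/\sqrt m\to\Phi^{-1}(R)$, and hence the rate of $\RM(r_m,m-k)$ tends to $R'=\Phi(\Phi^{-1}(R)+c)$. So the codewords that depend only on the first $m-k$ variables form a space of dimension $(R'+o(1))2^{m-k}$. Each received subcube imposes one linear condition on this space. With probability tending to $1$, there are only $(R+\epsilon+o(1))2^{m-k}$ such conditions. As $R+\epsilon<R'$, some nonzero codeword then vanishes on $S$.
\end{proof}

\subsection{Affine-invariant codes}
We use the characterisation of Kasami, Lin and Peterson \cite{KLP} in the following form. If a binary affine-invariant code has rate less than $1$, then $C_0$ is spanned by the monomials $x^e$ with $e$ in some set $A\subseteq\{0,\ldots,n-2\}$. The set $A$ is closed under rotating the binary digits and under changing a digit from $1$ to $0$.

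\begin{proof}[Proof of Theorem \ref{thm:affine}]
Write $C=C_m$ and $R=R_m$, and let $\partial=\{e\in A:e+1\notin A\}$. The code $C_D$ of Definition \ref{def:filtration} is spanned by the monomials $x^{e+j}$ with $e\in A$ and $0\le j\le D$. Hence $\dim C_D\le|A|+D|\partial|$.

View $A$ as a down-set in $\{0,1\}^m$. A monotone Boolean function has total influence at most $\sqrt m$ \cite[Chapter 2]{OD}, so at most $n\sqrt m/2$ edges of the cube leave $A$. By rotation invariance, at most $n/(2\sqrt m)$ of them lie in any one direction.

Suppose that $e\in\partial$ ends in exactly $s$ ones. Then $e+2^s$ dominates $e+1$ digit by digit, so $e+2^s\notin A$. Thus $\{e,e+2^s\}$ is an edge leaving $A$ in direction $s$. At most $n2^{-h}$ integers below $n$ end in $h$ or more ones. For $m\ge4$ we conclude that
\[
|\partial|\le\frac{hn}{2\sqrt m}+\frac nm\le\frac{hn}{\sqrt m}.
\]
So $D=\lfloor\epsilon\sqrt m/(2h)\rfloor$ satisfies $\rate(C_D)\le R+\epsilon/2$. If $M=o(\sqrt m/\log m)$, then $D/M\to\infty$, and Corollary \ref{cor:invariant} gives $\Pbit\to0$.
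\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Burst erasures and random fields}

\begin{proof}[Proof of Corollary \ref{cor:finitary}]
Let $Z^{(r)}$ be the set of sites $v$ for which the variables within $\ell_\infty$-distance $r$ of $v$ already determine that $v\in Z$. Then $Z^{(r)}\subseteq Z$ almost surely. Since $Z$ is finitary, $\Pr[0\in Z^{(r)}]\to p$ as $r\to\infty$. Put $\epsilon=(p-R)/3$, and fix $r$ with $\Pr[0\in Z^{(r)}]\ge p-\epsilon$.

By Lemma \ref{lem:local}, the restriction of $Z^{(r)}$ to any finite set of sites has memory at most $(2r+1)^{2d}$. This does not depend on $n$. Theorems \ref{thm:bch} and \ref{thm:rm} therefore apply to $Z^{(r)}$ for large $n$, and receiving $Z$ can only help.

It remains to recall that stationary hidden Markov erasures are finitary, which follows by coupling from the past \cite{PW}. Let $P$ be the transition matrix. Let $(F_t)_{t\in\Z}$ be i.i.d.\ random maps on the state space, with independent values $F_t(x)\sim P(x,\cdot)$. Choose $k$ such that $P^k$ has positive entries, and fix a state $y$. With positive probability, for each $1\le j\le k$, the map $F_j$ sends every state that can reach $y$ in exactly $k-j+1$ steps to one that can reach it in exactly $k-j$ steps. On this event $F_k\circ\cdots\circ F_1$ is constant.

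Hence, almost surely, $F_t\circ\cdots\circ F_{t-r}$ is constant for all large $r$. The constant values $X_t$ form the stationary chain. One further independent uniform variable at each time decides the erasure. Finally, starting the chain from another distribution multiplies $\Pblock$ by at most $1/\min_x\pi(x)$, where $\pi$ is the stationary distribution.
\end{proof}

\subsection{High dimensional expanders, matroids and Ising models}

\begin{proof}[Proof of Corollary \ref{cor:hdx}]
Alev and Lau \cite{AL} show that if all links have second eigenvalue at most $\lambda\in[0,1)$, then the down-up walk on faces of size $k$ has spectral gap at least $(1-\lambda)^{k-1}/k$. For $\lambda=1/(2k)$, this is at least $1/(2k)$. Anari, Liu, Oveis Gharan and Vinzant \cite{ALOV} show that the down-up walk on the bases of a matroid of rank $k$ has spectral gap at least $1/k$. Parts (1) and (2) therefore follow from Lemma \ref{lem:gap}(2).

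For the Ising models in part (3), Eldan, Koehler and Zeitouni \cite{EKZ} prove that
\[
(1-\|J\|)\Var g(\sigma)\le\sum_i\E\Var(g(\sigma)\mid\sigma_{-i})
\]
for every $g$. So Lemma \ref{lem:gap}(1) applies.
\end{proof}

\subsection{Efficient decoding from correlated errors}

\begin{proof}[Proof of Corollary \ref{cor:errors}]
The algorithm of \cite{SSV} runs in time polynomial in $2^m$. It corrects errors on a set $U$ in $\RM(m-2a-2,m)$ whenever erasures on $U$ can be corrected in $\RM(m-a-1,m)$. Choose $a$ such that $r'=m-2a-2$ lies in $\{r,r+1\}$. Then $\RM(r,m)\subseteq\RM(r',m)$, and
\[
m-a-1=\frac{m+r'}2=\frac m2+o(\sqrt m).
\]
So $\RM(m-a-1,m)$ has rate at most $1/2+\epsilon/2$ for large $m$. Now apply Theorem \ref{thm:rm} to this code, with $\epsilon/2$ in place of $\epsilon$, and with $S$ the set of unflipped positions.
\end{proof}

\end{document}
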